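\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Op}{{\rm Op}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{The Dirichlet Problem with Degeneration on the Boundary in the Case of Structurally Stable Boundary Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider small perturbations of the Dirichlet problem for an elliptic operator whose diffusion matrix vanishes on the boundary. The unperturbed motion on the boundary is then a flow, which may have infinitely many ergodic invariant measures. For every structurally stable flow, we prove that the solution converges as the perturbation tends to zero, and we describe the limit. When the boundary is repelling, the exit time is asymptotically exponential, with mean $C\ve^{-\gamma}|\ln\ve|^{-n}$. The exponent $\gamma$ is the minimum, over all invariant measures of the flow, of an explicit expression involving the entropy and the Lyapunov exponents. In particular, the exit can be governed by a part of the boundary that typical trajectories of the flow do not approach.
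\end{abstract}

\section{Introduction}

Let $D\subset\mathbb{R}^d$, $d\geq 2$, be a bounded connected domain. Its boundary $S$ is $C^\infty$-smooth and may have several components. Fix a smooth function $z$ on $\overline D$ that is positive in $D$ and equals the distance to $S$ near $S$. Consider the operator
\[
Lu=z^2\sum_{i,j}a^{ij}(x)\frac{\partial^2u}{\partial x_i\partial x_j}+\sum_i b^i(x)\frac{\partial u}{\partial x_i}
\]
with coefficients in $C^\infty(\overline D)$. We assume that:

(a) the matrix $(a^{ij})$ is positive definite on $\overline D$, and $b$ is tangent to $S$.
\\
The diffusion $X^x_t$ generated by $L$ is non-degenerate in $D$ and does not reach $S$. On $S$, it follows the flow $\varphi_t$ of the vector field $B=b|_S$. Our assumption on this flow is:

(b) $\varphi_t$ satisfies Axiom A and the strong transversality condition.
\\
This is equivalent to $C^1$ structural stability (\cite{Rob}, \cite{Hay}). It covers Anosov and Morse--Smale flows, and it holds for an open dense set of fields $B$ if $d\leq 3$ (\cite{Pei}).

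The perturbed operator is $L^\ve=L+\ve^2\tilde L$, where:

(c) $\tilde L$ is a uniformly elliptic second order operator with coefficients in $C^\infty(\overline D)$ and no potential term.
\\
We are interested in the limit, as $\ve\downarrow0$, of the solution to
\begin{equation}\label{dir}
L^\ve u^\ve(x)=0,~~x\in D;\qquad u^\ve(x)=\psi(x),~~x\in S.
\end{equation}
If $X^{x,\ve}_t$ is the process generated by $L^\ve$ and $\tau^{x,\ve}$ is its exit time from $D$, then $u^\ve(x)=\mathrm{E}\psi(X^{x,\ve}_{\tau^{x,\ve}})$. So the question concerns the limiting distribution of the exit point.

Freidlin and Koralov \cite{FK1} solved this problem for operators that degenerate only across $S$, so that the process on $S$ is a non-degenerate diffusion. They classified the boundary as attracting, neutral, or repelling by averaging with respect to the unique invariant measure on $S$. Exit times and metastability were then studied in \cite{FK2}, \cite{FK3}, and by Koralov and Liu \cite{KL}. All these papers assume ellipticity along the invariant surfaces. The powers of $\ve$ in them come from a principal eigenvalue problem, as in the work of Baxendale and Stroock \cite{BS}. The closing remarks of \cite{FK1} single out uniqueness of the invariant measure on $S$ as the essential hypothesis and leave open what happens without it. Unperturbed diffusions with several invariant measures on the boundary of a polygon were studied in \cite{BRY}.

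Here we treat the case opposite to that of \cite{FK1}: there is no noise on $S$, and the simplex of invariant measures may be infinite-dimensional. We show that $u^\ve$ converges under (a)--(c) alone. We do not assume that the normal Lyapunov exponents are non-zero, that the exponents of different invariant sets are distinct, or that the flow is mixing. If the boundary is repelling, we also find the sharp asymptotics of the exit time. Its exponent is the root of a pressure equation in which all the invariant measures compete.

Topological pressure has appeared in related problems. Eizenberg and Kifer (\cite{EK}, \cite{Ki}) used it to find the limit of the principal eigenvalue for small random perturbations of hyperbolic flows. Keller \cite{Ke} expressed a tail exponent for chaotically driven maps as the zero of a pressure function. These results do not concern the exit distribution for (\ref{dir}).

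The main difficulty is that the operator describing the boundary layer is not smoothing along $S$, so the Harnack-type argument of \cite{FK1} is unavailable. We use instead the anisotropic Sobolev spaces of Faure and Sj\"ostrand \cite{FS} and Dyatlov and Zworski \cite{DZ1}, which Meddane \cite{Me} constructed for flows satisfying (b). That such spaces are compatible with a small viscosity was shown in \cite{DZ2}. We prove an estimate of this kind that is uniform across the boundary layer, and combine it with Kondratiev's method of expansions in a cylinder \cite{Ko} and with positivity arguments.

The main result is stated in Section~\ref{form}. Section~\ref{est} contains the estimates in anisotropic spaces. In Section~\ref{model}, we study the limiting processes near the boundary, and in Section~\ref{collar}, the exit of the perturbed process from a neighborhood of $S$. The proof is completed in Section~\ref{main}. Examples are given in Section~\ref{rem}.

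\section{The operators and the flow near the boundary. Formulation of the main result}\label{form}

Near $S$, we use the coordinates $(y,z)$, where $y$ is the nearest point of $S$. Let $\alpha(y)>0$ be the coefficient at $z^2\partial_z^2$ in $L$, and let $\rho(y)>0$ be the coefficient at $\partial_z^2$ in $\tilde L$, both taken at $z=0$. Let $\beta(y)=\lim_{z\downarrow0}(Lz)/z$. For a small $r_0>0$, put
\[
r=z+\ve,\qquad \zeta=\ln(r_0/r),\qquad \ell=\ln(r_0/\ve),\qquad \varkappa=\ve/r=e^{\zeta-\ell}.
\]
The collar $\{z\leq r_0-\ve\}$ becomes $S\times[0,\ell]$, with the boundary of $D$ at $\zeta=\ell$. We allow $\ve=0$, in which case $\ell=\infty$ and $\varkappa=0$. Choose finitely many vector fields $e_i$, $i\geq1$, that span $TS$, and put $E_0=\partial_\zeta$, $E_i=re_i$.

\begin{lemma}\label{coord}
In the collar,
\begin{equation}\label{gen}
L^\ve=B+\sum_{i,j\geq0}a_{ij}E_iE_j+\sum_{i\geq0}c_iE_i,
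\end{equation}
where the coefficients are smooth functions of $(y,r,\varkappa)$, $r\geq0$, $0\leq\varkappa\leq1$, and $(a_{ij})$ is uniformly positive definite. At $r=0$, we have $a_{00}=\alpha(1-\varkappa)^2+\rho\varkappa^2$ and $c_0=a_{00}-\beta(1-\varkappa)$.
\end{lemma}
\proof Substitute $z=r(1-\varkappa)$, $\ve=r\varkappa$, and $r\partial_z=-\partial_\zeta$. The diffusion matrix equals $r^2((1-\varkappa)^2a+\varkappa^2\tilde a)$, where $\tilde a$ is the matrix of $\tilde L$. The field $b-B$ is $z$ times a smooth field. \qed
\medskip

Setting $\varkappa=0$ in (\ref{gen}) gives $L$. Setting $r=0$ gives an operator $M$ whose coefficients depend on $y$ and $\eta=\zeta-\ell\leq0$. In terms of ${\bf z}=z/\ve=e^{-\eta}-1$,
\[
M=B+(\alpha{\bf z}^2+\rho)\partial_{\bf z}^2+\beta{\bf z}\partial_{\bf z}.
\]
Setting $r=\varkappa=0$ gives $K=B+\alpha\partial_\zeta^2+(\alpha-\beta)\partial_\zeta$. Note that
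\[
K(e^{s\zeta}F(y))=e^{s\zeta}P(s)F,\qquad P(s)=B+V_s,\qquad V_s=\alpha s^2+(\alpha-\beta)s.
\]
We say that a differential operator of order at most two in $(y,\zeta)$ has {\it size} $\omega$ if its coefficients and all their derivatives are $O(\omega)$. Then:
\begin{itemize}
\item $L^\ve-M$ and $L-K$ have size $r=r_0e^{-\zeta}$;
\item $M-K$ has size $\varkappa$ and is a combination of $\partial_\zeta$ and $\partial_\zeta^2$;
\item $L^\ve-L$ is the sum of an operator of the latter kind and an operator of size $\ve$.
\end{itemize}

Assumption (b) means the following. The non-wandering set is a disjoint union of basic sets $\Omega_1,...,\Omega_m$, that is, hyperbolic equilibria or transitive locally maximal hyperbolic sets with dense periodic orbits. In addition, each $T_yS$ is spanned by $B(y)$ and the vectors $e$ such that $|D\varphi_te|\to0$ as $t\to+\infty$ or as $t\to-\infty$.

For an invariant probability measure $\mu$ of the flow, let $h(\mu)$ be its entropy, $\Lambda^+(\mu)$ the integrated sum of its positive Lyapunov exponents, and $\bar\alpha(\mu),\bar\beta(\mu)$ the averages of $\alpha,\beta$. For a smooth real function $V$, define the pressure
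\[
\mathcal P_j(V)=\max_{\mu(\Omega_j)=1}\Big(h(\mu)-\Lambda^+(\mu)+\int Vd\mu\Big).
\]
We use three known facts. The first goes back to Conley (see \cite{Me}). The other two are due to Bowen and Ruelle \cite{BR}; the limit in (F3) follows from their volume lemmas exactly as in the case $V=0$.

(F1) There is a smooth function $g$ on $S$ that takes distinct constant values on the basic sets and satisfies $Bg<0$ elsewhere.

(F2) Let $\Omega_1,...,\Omega_{m'}$ be the attractors among the basic sets, and let $U_1,...,U_{m'}$ be their basins. The union of the basins has full Lebesgue measure. For almost every $y\in U_k$, the time averages along $\varphi_ty$ converge to a measure $\pi_k$ on $\Omega_k$. We have $\mathcal P_j(0)<0$ for $j>m'$. For $k\leq m'$, we have $\mathcal P_k(0)=0$, the maximum is attained only at $\pi_k$, and the derivative of $\mathcal P_k$ at zero is $V\mapsto\int Vd\pi_k$.

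(F3) Integrate $\exp\int_0^tV(\varphi_sy)ds$ over the points $y$ whose orbits stay in a fixed small neighborhood of $\Omega_j$ during $[0,t]$. The result is $\exp(t\mathcal P_j(V)+o(t))$.

The index $k$ will always refer to attractors. Put
\[
\lambda_k=\bar\alpha(\pi_k)-\bar\beta(\pi_k).
\]
Following \cite{FK1}, one can call the boundary attracting, neutral, or repelling near $\Omega_k$ if $\lambda_k$ is positive, zero, or negative.

The process generated by $M$ has the form $(\varphi_ty,{\bf Z}_t)$. Let $\tau$ be the first time when ${\bf Z}_t=0$, and define
\[
u_\psi(y,{\bf z})=\mathrm{E}(\psi(\varphi_\tau y);\,\tau<\infty).
\]
The next lemma will be proved in Sections~\ref{model} and \ref{collar}.

\begin{lemma}\label{layer}
There are $\gamma\geq0$ and an integer $n\geq0$ such that, for each $\psi\in C(S)$, the limit
\[
F_\psi=\lim_{{\bf z}\to\infty}{\bf z}^\gamma(\ln{\bf z})^{-n}u_\psi(\cdot,{\bf z})
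\]
exists in the sense of weak convergence of measures on $S$, and $F_1\neq0$. If $\max_k\lambda_k<0$, then $\gamma>0$. Otherwise, $\gamma=n=0$ and
\[
F_\psi=\sum_{k:\lambda_k\geq0}\Big(\int\psi\,d\nu_k\Big)1_{U_k},
\]
where $\nu_k$ is a probability measure on $\Omega_k$.
\end{lemma}

For an invariant measure $\mu$, let $\gamma(\mu)$ be the larger root of
\begin{equation}\label{root}
\bar\alpha(\mu)s^2+(\bar\alpha(\mu)-\bar\beta(\mu))s=\Lambda^+(\mu)-h(\mu).
\end{equation}
The right-hand side is non-negative by (F2), so $\gamma(\mu)\geq0$. We can now formulate the main result.

\begin{theorem}\label{mt}
Assume (a)--(c). For each $\psi\in C(S)$, the solution $u^\ve$ to (\ref{dir}) converges as $\ve\downarrow0$, uniformly on compact subsets of $D$.

(i) If $\max_k\lambda_k>0$, the limit is $\sum_{k:\lambda_k>0}q_k(x)\int\psi\,d\nu_k$. The functions $q_k\geq0$ satisfy $Lq_k=0$, add up to one, and do not depend on $\tilde L$.

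(ii) If $\max_k\lambda_k=0$, the limit is $\sum_{k:\lambda_k=0}q_k\int\psi\,d\nu_k$. The constants $q_k>0$ add up to one and do not depend on $\tilde L$.

(iii) If $\max_k\lambda_k<0$, the limit is the constant $\int\psi\,d\nu=J(F_\psi)/J(F_1)$, where $\nu$ is a probability measure and $J$ is a linear functional determined by $L$. There is $C>0$ such that, for each $x\in D$,
\begin{equation}\label{time}
\mathrm{E}\tau^{x,\ve}\sim C\ve^{-\gamma}|\ln\ve|^{-n},\qquad \gamma=\min_\mu\gamma(\mu),
\end{equation}
where the minimum is over all invariant probability measures of $\varphi_t$. The pair $(\tau^{x,\ve}/\mathrm{E}\tau^{x,\ve},X^{x,\ve}_{\tau^{x,\ve}})$ converges in law to the product of the standard exponential distribution and $\nu$. If $O$ is any neighborhood of the union of the basic sets that carry a minimizing measure, then $\nu$ is supported in the closure of $\bigcup_{t\geq0}\varphi_tO$.
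\end{theorem}

By the maximum principle, it is enough to consider smooth $\psi$, and we do so from now on.

\section{Estimates in anisotropic spaces}\label{est}

For a vector field $e$ on $S$, let $\hat e$ be its lift to $T^*S$. Let $\xi_t$ be the orbit of a covector $\xi$ under the flow of $\hat B$, and put $\Sigma=\{\xi\neq0:\xi(B)=0\}$. Escape functions under (b) were constructed in \cite{Me}. The version we need has a short proof, whose first step is an argument of Ma\~n\'e \cite{Ma}.

\begin{lemma}\label{escape}
There is $G\in C^\infty(T^*S)$ such that $\hat BG\geq1$ for all large $\xi$ in a conic neighborhood of $\Sigma$. For large $\xi$, it has the form $G'\ln|\xi|+G''$, where $G'$ and $G''$ are homogeneous of degree zero.
\end{lemma}
\proof The pairing $\xi_t(D\varphi_te)$ does not depend on $t$. So if $\xi_t$ is bounded on $\mathbb R$, then $\xi$ annihilates each vector that contracts in the future or in the past. By transversality, $\Sigma$ contains no bounded orbit.

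By compactness, there is $T_0$ such that $\max_{|t|\leq T_0}|\xi_t|\geq2|\xi|$ on $\Sigma$. Hence $\max_{|t|\leq T}|\xi_t|$ at least doubles when $T$ increases by $T_0$, and it is attained within distance $T_0$ of $\pm T$. We can therefore fix $T$ such that $\max(|\xi_T|,|\xi_{-T}|)>e^2|\xi|$ on $\Sigma$, and thus in a conic neighborhood of $\Sigma$.

Let $\vartheta$ be smooth, odd, and non-decreasing, with $\vartheta(1/2)=1/2$ and $\vartheta=1$ on $[1,\infty)$. Put $d_+(\xi)=\ln(|\xi_T|/|\xi|)$ and $d_-(\xi)=d_+(\xi_{-T})$. For large $\xi$, define
\[
G(\xi)=4\int_{-T}^0\vartheta(d_+(\xi_t))\ln|\xi_t|\,dt.
\]
Then
\[
\tfrac14\hat BG=(\vartheta(d_+)-\vartheta(d_-))\ln|\xi|+\vartheta(d_-)d_-.
\]
In the conic neighborhood, $d_+>2$ or $d_-<-2$, so both terms are non-negative. If $|d_-|\geq1/2$, the second term is at least $1/4$. Otherwise, the first is at least $\frac12\ln|\xi|$. \qed
\medskip

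Let $\Op$ be a semiclassical quantization on $S$, with parameter $\hbar$, that takes real symbols to symmetric operators. For integers $|j|\leq4$, put
\[
G_j=NG+j\ln\langle\xi\rangle,\qquad H^j=e^{-\Op(G_j)}L^2(S),\qquad H_*^j=e^{\Op(G_{-j})}L^2(S),
\]
where $N$ will be large. Thus $H^j_*$ is dual to $H^{-j}$.

We use the standard calculus for these spaces (\cite[Section 3]{DZ1}, \cite[Section 3]{DZ2}). Smooth functions are dense in them, and a differential operator of order $i$ lowers $j$ by $i$. If $A=e^{\Op(G_j)}$, $a$ is a smooth function, and $e$ is a vector field, then
\begin{equation}\label{conj}
AaA^{-1}=a+O(\hbar),\qquad AeA^{-1}=e-\Op(\hat eG_j)+O(\hbar).
\end{equation}
The remainders are semiclassical operators of order $-1/2$ with bounds depending on $N$. The same formulas hold for $-G_j$.

Let $H_-$ be an ordinary Sobolev space of negative order into which $L^1(S)$ and all the above spaces embed compactly. Let $W(I;H)$ be the space of $H$-valued functions of $\zeta\in I$ that are square integrable together with the first derivative. Adjoints are taken with respect to $dy\,d\zeta$.

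Fix $\sigma_1\geq1$ such that $a_{00}\sigma_1+c_0\geq0$ at $r=0$. Put $\sigma_0=\sigma_1+2$, and let $C_0$ be the maximum of $V_s$ over $S$ and $s\in[-\sigma_0,\sigma_0]$.

\begin{lemma}\label{energy}
One can choose $N$, $\hbar$, and $r_*>0$ so that the following holds for $r_0\leq r_*$.

(a) Let $(\mathcal A,H)$ be $(L^\ve,H^j)$ or $((L^\ve)^*,H_*^j)$, where $\ve\geq0$. Let $I\subseteq[0,\ell]$ be a compact interval and $|\sigma|\leq\sigma_0$. If $v$ is smooth on $S\times I$ and vanishes at both ends of $I$, then
\[
\|e^{\sigma\zeta}v\|_{W(I;H)}\leq C\|e^{\sigma\zeta}\mathcal Av\|_{L^2(I;H)}+C\|e^{\sigma\zeta}v\|_{L^2(I;H_-)},
\]
where $C$ does not depend on $I,\ve,r_0,\sigma$.

(b) For $|\re s|\leq\sigma_0$, the operator $P(s)$ with the domain $\{F\in H^j:BF\in H^j\}$ is Fredholm of index zero. If $|\im s|$ is large, then $\|P(s)^{-1}\|\leq C|s|^{-2}$.

(c) If $V\leq C_0$ is smooth and real, then $\lambda-B-V$ is Fredholm of index zero on $H^j$ for $\re\lambda>-1$, $|\im\lambda|<1$. It is invertible for large real $\lambda$.
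\end{lemma}
\proof We treat $H^j$. For the adjoint, both $B$ and $G$ change sign, and the argument is the same. Put
\[
A=e^{\Op(G_j)},\qquad \mathcal T=1-i\theta\,\Op(\xi(B)/\langle\xi\rangle).
\]
We choose first $\theta$ small, then $N$ large, and then $\hbar$ and $r_*$ small. In this proof, $c$ and $C$ do not depend on $N$, and unmarked norms are those of $L^2$.

Since $B=i\hbar^{-1}\Op(\xi(B))+O(1)$, formula (\ref{conj}) gives
\[
-\re(ABA^{-1}F,\mathcal TF)=\Big(\Op\Big(\frac{\theta\,\xi(B)^2}{\hbar\langle\xi\rangle}+\hat BG_j\Big)F,F\Big)+O(\|F\|^2).
\]
The constant in the last term is independent of $N$ once $\hbar$ is small. Here we used that the product of $\Op(\hat BG_j)$ with the skew part of $\mathcal T$ contributes only a commutator.

For large $\xi$ in the conic neighborhood of $\Sigma$, we have $\hat BG_j\geq N-C$. For the other large $\xi$, the first term of the symbol is at least $c|\xi|/\hbar$, while the second is $O(N\ln|\xi|)$. So the symbol is at least $N-C$ outside a fixed compact set, and at least $-C_N$ on that set. Apply the sharp G\aa rding inequality to $\hbar$ times the symbol, after correcting it by a constant and a compactly supported function. The corrected symbol has order one, with seminorms bounded independently of $N$ for small $\hbar$. We get
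\begin{equation}\label{transport}
-\re(ABA^{-1}F,\mathcal TF)\geq(N-C)\|F\|^2-C_{N,\hbar}\|A^{-1}F\|_{H_-}^2.
\end{equation}

(a) By Lemma~\ref{coord}, $e^{\sigma\zeta}L^\ve e^{-\sigma\zeta}=B+\mathcal D$, where $\mathcal D=-\sum E_i^*a_{ij}E_j+\sum c_i'E_i+c'$ has uniformly bounded smooth coefficients. The field $E_0$ commutes with $A$ and $\mathcal T$. For $i\geq1$, formula (\ref{conj}) gives
\[
\|(A^{\pm1}E_iA^{\mp1}-E_i)F\|\leq C_Nr(\|F\|+\hbar\|\nabla F\|)\leq C_N\Big(r_*\|F\|+\hbar\sum_{l\geq1}\|E_lF\|\Big).
\]
Also, $\mathcal T-1$ and $[E_i,\mathcal T]$ are $O(\theta)$ on $L^2$, and conjugation by $A$ changes each coefficient by $O(C_N\hbar)$. Put $\tilde v=Ae^{\sigma\zeta}v$ and integrate by parts in $S\times I$. Since $(a_{ij})$ is positive definite,
\[
-\re(A\mathcal DA^{-1}\tilde v,\mathcal T\tilde v)\geq c\sum_{i\geq0}\|E_i\tilde v\|^2-C\|\tilde v\|^2.
\]
Add (\ref{transport}), integrated over $I$, and take $N$ larger than the constants $C$. This proves (a).

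(b) For $s=\sigma+it$, we have $V_s=-\alpha t^2+O(1+|t|)$. Hence
\[
-\re(AV_sA^{-1}F,\mathcal TF)\geq(ct^2-C)\|F\|^2.
\]
Together with (\ref{transport}), this gives
\[
(1+t^2)\|F\|_{H^j}\leq C'(\|P(s)F\|_{H^j}+\|F\|_{H_-})
\]
for smooth $F$. By Friedrichs' lemma, smooth functions are dense in the domain in the graph norm. The same holds for the adjoint operator. So $P(s)$ is Fredholm. For large $|t|$, the last term is absorbed, which gives invertibility and the bound. The index is constant, hence zero.

(c) We have $\re(AVA^{-1}F,\mathcal TF)=(VF,F)+\re(RF,F)$, where $R$ has negative order. Therefore this expression is at most $(C_0+1)\|F\|^2+C_{V,N,\hbar}\|A^{-1}F\|^2_{H_-}$. Also, $\re(\lambda F,\mathcal TF)\geq(\re\lambda-1)\|F\|^2$. We conclude as in (b). \qed
\medskip

By the analytic Fredholm theorem, $P(s)^{-1}$ has finitely many poles in the strip $|\re s|\leq\sigma_0$. We call the poles on $H^0$ or $H^2$ {\it resonances}, and we call a real $\sigma$ {\it regular} if it is not the real part of a resonance. Let $W^{-1}(\mathbb R;H)$ consist of the sums of $L^2(\mathbb R;H)$ functions and their derivatives. The Fourier transform in $\zeta$ gives two standard consequences of Lemma~\ref{energy}(b) (cf.\ \cite{Ko}).

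(K1) If $\sigma$ is regular and $v\in W(\mathbb R;H^0_*)$ has compact support, then
\[
\|e^{\sigma\zeta}v\|_{W(\mathbb R;H_*^0)}\leq C\|e^{\sigma\zeta}K^*v\|_{W^{-1}(\mathbb R;H_*^0)}.
\]

(K2) Let $\sigma,\sigma'$ be regular and $v\in e^{\sigma\zeta}W(\mathbb R;H^2)$. Suppose that $Kv$ belongs to both $e^{\sigma\zeta}W^{-1}(\mathbb R;H^2)$ and $e^{\sigma'\zeta}W^{-1}(\mathbb R;H^2)$. Then $v$ is the sum of an element of $e^{\sigma'\zeta}W(\mathbb R;H^2)$ and of terms $e^{s\zeta}Y_s(\zeta)$, one for each resonance with real part between $\sigma$ and $\sigma'$. Each $Y_s$ is a polynomial with coefficients in $H^2$, whose leading coefficient is annihilated by $P(s)$. These terms are the residues collected when the line of integration is shifted.

Similarly, the resolvent in Lemma~\ref{energy}(c) is meromorphic in $\lambda$. For bounded $f\in H^2$ and large $\lambda$,
\begin{equation}\label{res}
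(\lambda-B-V)^{-1}f=\int_0^\infty e^{-\lambda t}\exp\Big(\int_0^tV\circ\varphi_s\,ds\Big)f\circ\varphi_t\,dt.
\end{equation}
Indeed, the difference $F$ of the two sides satisfies $F=e^{-\lambda t}\exp(\int_0^tV\circ\varphi_sds)F\circ\varphi_t$, and this tends to zero as a distribution when $t\to\infty$. By analytic continuation, (\ref{res}) holds in the sense of distributions as far as the integral converges in $L^1(S)$.

\begin{lemma}\label{zero}
The kernel of $B$ in $H^2$ is spanned by the functions $1_{U_k}$. For each $k$, there is $\phi_k\in H^2$ such that $\Xi_k=\zeta1_{U_k}+\phi_k$ satisfies $K\Xi_k=\lambda_k1_{U_k}$.
\end{lemma}
\proof By (\ref{res}) and (F2), for smooth $f$ we have
\[
\lambda(\lambda-B)^{-1}f\to\sum_k\Big(\int fd\pi_k\Big)1_{U_k}\qquad\text{as }\lambda\downarrow0.
\]
Since smooth functions are dense, the pole at zero is simple. The range of its residue, which is the kernel of $B$, is the span of the $1_{U_k}$.

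Now take $f=(\alpha-\beta-\lambda_k)1_{U_k}\in H^2$. By (\ref{res}) and (F2), the residue annihilates $f$. So $\phi_k=\lim_{\lambda\downarrow0}(\lambda-B)^{-1}f$ exists in $H^2$, and $B\phi_k=-f$. \qed

\begin{lemma}\label{press}
Let $V\leq C_0$ be smooth and real.

(a) If $0\neq F\in H^2$ and $(B+V)F=0$, then the support of $F$ meets a basic set $\Omega_j$ with $\mathcal P_j(V)\geq0$.

(b) If $\max_j\mathcal P_j(V)=0$, then $B+V$ has a non-trivial kernel in $H^2$.
\end{lemma}
\proof Put $\mathcal I_V(t)=\int_S\exp(\int_0^tV(\varphi_sy)ds)dy$.

(a) The support of $F$ is invariant. So, by (F1), the minimum $g_0$ of $g$ on it is attained at a point of some $\Omega_j$. Suppose that $\mathcal P_j(V)<0$. Choose $\delta_0>0$ such that no other basic set lies in $\{|g-g_0|\leq3\delta_0\}$. Take a smooth $\Theta\geq0$ that vanishes on $\{|g-g_0|\leq2\delta_0\}$ and equals one on $\{|g-g_0|\geq3\delta_0\}$.

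By (F1), an orbit segment of length $t$ splits into three parts of durations $t_1,t_2,t_3$, some of which may be zero. The second part stays in a small neighborhood of $\Omega_j$. The integral of $\Theta$ over the other two is at least $t_1+t_3-C$. We may round $t_1$ and $t_2$ to integers. Changing the variable from $y$ to $\varphi_{t_1}y$ and using (F3), we obtain
\[
\mathcal I_{V-R\Theta}(t)\leq C_R\sum_{t_1+t_2\leq t}e^{(C-R)(t-t_2)}e^{t_2\mathcal P_j(V)/2},
\]
where $C$ is independent of $R$. Fix $R$ so large that this decays exponentially, and put $V'=V-R\Theta$.

By (\ref{res}), $B+V'$ is invertible, and the inverse is given by the integral on smooth functions. The sets $\{g<{\rm const}\}$ are forward invariant. Hence, by approximation, the inverse maps elements of $H^2$ that vanish on $\{g<g_0+\delta_0\}$ to elements that vanish on $\{g<g_0+\delta_0/2\}$.

Let $\chi_1$ be smooth, equal to one on $\{g\leq g_0+\delta_0\}$, and supported in $\{g<g_0+2\delta_0\}$. Then $\Theta\chi_1F=0$, so $(B+V')(\chi_1F)=(B\chi_1)F$. The right-hand side vanishes on $\{g<g_0+\delta_0\}$. Thus $F=0$ on $\{g<g_0+\delta_0/2\}$, which contradicts the choice of $g_0$.

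(b) Let $\lambda_*$ be the abscissa of convergence of $\int_0^\infty e^{-\lambda t}\mathcal I_V(t)dt$. By (F3), $\lambda_*\geq0$. The Laplace transform of a positive function is singular at its abscissa of convergence (Landau's theorem). So, by (\ref{res}), $\lambda_*$ is an eigenvalue of $B+V$. Part (a), applied to $V-\lambda_*$, gives $\lambda_*\leq0$. \qed

\section{The limiting processes near the boundary}\label{model}

We now view $u_\psi$ as a function of $y$ and $\eta\leq0$. Define
\[
\gamma=\sup\Big\{\sigma:\ e^{-\sigma\eta}\int_Su_1(y,\eta)dy\in L^2(-\infty,0)\Big\}.
\]
By the choice of $\sigma_1$, we have $Me^{\sigma_1\eta}\geq0$. Optional stopping gives $e^{\sigma_1\eta}\leq u_1\leq1$, and so $0\leq\gamma\leq\sigma_1$.

Fix $\delta\in(0,1/8)$ such that no resonance satisfies $0<|\re s|\leq2\delta$ or $0<|\re s-\gamma|\leq2\delta$. If $\gamma>0$, we also take $\delta<\gamma$. Fix a smooth cutoff $\chi:\mathbb R\to[0,1]$ that vanishes on $(-\infty,1/3]$ and equals one on $[2/3,\infty)$.

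For $\mathcal A=K$ or $L$, let $v_{\mathcal A}(y,\zeta)$, $\zeta\geq0$, be the probability that the process generated by $\mathcal A$ never reaches $\{\zeta=0\}$.

\begin{lemma}\label{expand}
(a) There is $n\geq0$ such that
\[
u_\psi=e^{\gamma\eta}(|\eta|^nF_\psi+Y_\psi(\eta))+R_\psi,\qquad e^{-(\gamma+2\delta)\eta}R_\psi\in W((-\infty,0];H^2).
\]
Here $Y_\psi$ is a finite sum of terms $|\eta|^le^{it\eta}F$ with $0\leq l<n$, $t\in\mathbb R$, $F\in H^2$. Moreover, $F_\psi\in H^2$, $P(\gamma)F_\psi=0$, $|F_\psi|\leq F_1\sup|\psi|$, and $F_1\neq0$.

(b) For $\mathcal A=K$ or $L$, we have $v_{\mathcal A}=v_\infty+v'$, where $v_\infty\in H^2$ does not depend on $\zeta$ and $e^{2\delta\zeta}v'\in W([0,\infty);H^2)$.
\end{lemma}
\proof (a) {\it Regularity.} Let $u^{R,\ve}$ solve $L^\ve u=0$ for $-R\leq\eta\leq0$, with the boundary values $0$ at $\eta=-R$ and $\psi$ at $\eta=0$. As $\ve\downarrow0$, the coefficients of $L^\ve$, as functions of $(y,\eta)$, converge to those of $M$. The corresponding diffusions converge in law, and their $\eta$-components are non-degenerate. So $u^{R,\ve}$ converges boundedly and pointwise to the analogous expectation $u^R$ for $M$. Also, $|u^R|\leq u_1\sup|\psi|$, and $u^R\to u_\psi$ as $R\to\infty$.

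Apply Lemma~\ref{energy}(a) to $u^{R,\ve}-(1-\chi(-\eta))\psi$ and pass to the two limits. We get $Mu_\psi=0$ and
\[
e^{-\sigma\eta}u_\psi\in W((-\infty,0];H^2)\qquad\text{for }-1\leq\sigma<\gamma,
\]
with the trace $\psi$ at $\eta=0$.

{\it Expansion.} Since $M-K$ is a combination of $\partial_\eta$ and $\partial^2_\eta$ of size $e^\eta$, we have $K(\chi(-\eta)u_\psi)\in e^{\sigma\eta}W^{-1}(\mathbb R;H^2)$ for $-1\leq\sigma<\gamma+1$. Apply (K2) with the exponents $\gamma-\delta$ and $\gamma+2\delta$. Up to a remainder $R_\psi$ as in the statement, $u_\psi$ is a finite sum of terms $e^{s\eta}Y_s(\eta)$ with $\re s=\gamma$. For $\psi=1$, this sum is non-zero, by the definition of $\gamma$.

Let $n$ be the highest degree of the polynomials that occur for $\psi$ or for the constant $1$. As $\eta\to-\infty$,
\[
e^{-\gamma\eta}|\eta|^{-n}u_\psi=T_\psi(\eta)+o(1),\qquad T_\psi(\eta)=\sum_te^{it\eta}F_{\psi,t},\qquad P(\gamma+it)F_{\psi,t}=0,
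\]
and likewise for $u_1$. We have $|u_\psi|\leq u_1\sup|\psi|$, and trigonometric polynomials are almost periodic. Hence, for each smooth $f\geq0$ and all $\eta$,
\[
|\langle f,T_\psi(\eta)\rangle|\leq\langle f,T_1(\eta)\rangle\sup|\psi|.
\]
In particular, $T_1\neq0$, so $n$ does not depend on $\psi$. Taking mean values in $\eta$, we see that the $F_{\psi,t}$ are measures and that $|F_{\psi,t}|\leq F_{1,0}\sup|\psi|$. Thus $F_{1,0}\neq0$.

{\it Absence of oscillations.} The equation $P(s)F=0$ means that
\[
F=\exp\Big(\int_0^TV_s\circ\varphi_r\,dr\Big)F\circ\varphi_T\qquad\text{for all }T>0.
\]
Apply this to $F_{\psi,t}$ and to $F_{1,0}$. Since $\re V_{\gamma+it}=V_\gamma-\alpha t^2$, we get
\[
|F_{\psi,t}|\leq e^{-Tt^2\min\alpha}F_{1,0}\sup|\psi|.
\]
Letting $T\to\infty$ shows that $F_{\psi,t}=0$ for $t\neq0$. Put $F_\psi=F_{\psi,0}$.

(b) The function $v_{\mathcal A}$ is the limit, as $R\to\infty$, of the probability of reaching $\zeta=R$ before $\zeta=0$. For $K$, this probability is the limit of the one for $L$ as $r_0\downarrow0$. As above, Lemma~\ref{energy}(a) gives $\mathcal Av_{\mathcal A}=0$ and $e^{-\delta\zeta}v_{\mathcal A}\in W([0,\infty);H^4)$, with zero trace at $\zeta=0$.

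The operator $L-K$ has size $e^{-\zeta}$ and maps $H^4$ to $H^2$. So (K2) applies to $\chi(\zeta)v_{\mathcal A}$ with the exponents $\delta$ and $-2\delta$. Powers of $\zeta$ and oscillating terms are excluded as in (a), by comparison with the constant solution $1$. \qed
\medskip

This proves the first assertion of Lemma~\ref{layer}. Suppose that $\gamma=0$. Then $n=0$, since $u_1\leq1$, and Lemma~\ref{zero} gives
\begin{equation}\label{Fzero}
F_\psi=\sum_k\Big(\int\psi\,d\nu_k\Big)1_{U_k},
\end{equation}
where the $\nu_k$ are non-negative measures of mass at most one. As $\eta\to-\infty$, the time $\tau$ tends to infinity in probability. So $\nu_k$ is supported on $\Omega_k$.

We claim that $\nu_k=0$ if $\lambda_k<0$. Choose $s>0$ small and $R$ large, so that $\tilde V=V_s+Ce^{-R}$ satisfies $\int\tilde Vd\pi_k<0$ and $Me^{s\eta}\leq\tilde Ve^{s\eta}$ for $\eta\leq-R$. By (F2), $C(y)=\sup_t\int_0^t\tilde V(\varphi_ry)dr$ is finite for almost every $y\in U_k$. The process $\exp(s\eta_t-\int_0^t\tilde V(\varphi_ry)dr)$ is a supermartingale until $\eta_t$ reaches $-R$. Hence
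\[
u_1(y,\eta)\leq e^{C(y)+s(\eta+R)}\to0\qquad\text{as }\eta\to-\infty,
\]
which proves the claim. Since $F_1\neq0$, it follows that $\gamma>0$ whenever $\max_k\lambda_k<0$.

\section{Exit from a neighborhood of the boundary}\label{collar}

Let $f\geq0$ be smooth and compactly supported in $S\times(0,\infty)$. Start the process generated by $L^\ve$ with the density $f$, and stop it when $\zeta=0$ or $\zeta=\ell$. Let $p^\ve$ be its occupation density. For small $\ve>0$, this is the smooth solution of $(L^\ve)^*p^\ve=-f$ that vanishes at both ends of $[0,\ell]$. We extend it by zero. Let $p^0$ be the occupation density for $L$, with stopping at $\zeta=0$ only.

Denote by $Q^\ve(\psi)$ the integral of $\psi$ against the exit distribution on $\{\zeta=\ell\}$, which has a smooth density. Dynkin's formula reads
\begin{equation}\label{green}
Q^\ve(\Phi|_{\zeta=\ell})=\langle f,\Phi\rangle+\langle p^\ve,L^\ve\Phi\rangle\qquad\text{if }\Phi|_{\zeta=0}=0.
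\end{equation}
By density, it extends to $\Phi\in W([0,\ell];H^2)$, with one derivative in $\zeta$ moved onto $p^\ve$. Put
\[
\|\Phi\|_\sigma=\|e^{-\sigma\zeta}\Phi\|_{W([0,\ell];H^2)},\qquad\|p\|^*_\sigma=\|e^{\sigma\zeta}p\|_{W([0,\ell];H^0_*)},
\]
\[
|f|_\sigma=\|e^{\sigma\zeta}f\|_{L^2(\mathbb R;H^2_*)}+\|f\|_{L^1}.
\]
If $\mathcal E$ has size $\omega$, where $\omega$ is $e^{-\zeta}$, $\varkappa$, or $1$, then
\begin{equation}\label{pair}
|\langle p^\ve,\mathcal E\Phi\rangle|\leq C\|p^\ve\|^*_\sigma\|\omega\Phi\|_\sigma.
\end{equation}

\begin{lemma}\label{apriori}
For regular $\sigma\in[-1,\sigma_1]$ and all small $\ve$,
\begin{equation}\label{star}
\|p^\ve\|^*_\sigma\leq C(|f|_\sigma+e^{\sigma\ell}Q^\ve(1)),
\end{equation}
where $C$ does not depend on $f,\ve,r_0$.
\end{lemma}
\proof Write $p=p^\ve$, $\omega=e^{-\zeta}+\varkappa$, and $\chi_\ell=\chi(\zeta)\chi(\ell-\zeta)$. Then $K^*(\chi_\ell p)=-\chi_\ell f+\mathcal Ep$, where $\mathcal E$ has size $\omega$. The function $1-\chi_\ell$ also has size $\omega$. Apply (K1), and then Lemma~\ref{energy}(a) with the exponents $\sigma\pm1$:
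\[
\|p\|^*_\sigma\leq C|f|_\sigma+C\|e^{\sigma\zeta}\omega p\|_{W([0,\ell];H^2_*)}\leq C|f|_\sigma+C\|e^{\sigma\zeta}\omega p\|_{L^2([0,\ell];H_-)}.
\]
On $[R,\ell-R]$, we have $\omega\leq2e^{-R}$. For a large fixed $R$, this part of the last norm is absorbed by the left-hand side.

It remains to bound $\int_Sp\,dy$ on the two end intervals. Put
\[
\bar p(\zeta)=\int_Sa_{00}p\,dy,\qquad j(\zeta)=\bar p'(\zeta)-\int_Sc_0p\,dy.
\]
Testing the equation for $p$ against functions of $\zeta$ gives $j'=-\int_Sf\,dy$. The fluxes through the two ends are $j(0)=\|f\|_{L^1}-Q^\ve(1)$ and $j(\ell)=-Q^\ve(1)$. Since $p\geq0$, we have $|\bar p'-j|\leq C\bar p$. Also, $\bar p(0)=\bar p(\ell)=0$. By Gronwall's inequality, $\bar p\leq C\|f\|_{L^1}$ on $[0,R]$. Likewise, $\bar p\leq CQ^\ve(1)$ on $[\ell-R,\ell]$, provided that this interval misses the support of $f$. \qed
\medskip

From now on, $\chi$ stands for $\chi(\zeta)$. The operator $L\chi-\chi K$ has size $e^{-\zeta}$. Define
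\[
\mathcal J_f(\Phi)=\langle f,\chi\Phi\rangle+\langle p^0,(L\chi-\chi K)\Phi\rangle,\qquad a_\ve=e^{-\gamma\ell}\ell^n.
\]
The functional $\mathcal J_f$ does not involve $\tilde L$.

\begin{lemma}\label{limit}
(a) $Q^\ve(1)=O(a_\ve)$. For regular $\sigma\in[-1,\gamma)$, we have $\limsup_{\ve\downarrow0}\|p^\ve\|^*_\sigma\leq C|f|_\sigma$.

(b) $\liminf Q^\ve(1)\geq\langle f,v_L\rangle$ and $\liminf Q^\ve(1)\geq\langle f,v_K\rangle-C_fr_0$, where $C_f$ does not depend on $r_0$.

(c) $p^\ve\to p^0$ smoothly on compact subsets of $S\times[0,\infty)$, and weakly in the norms from (a).

(d) $Q^\ve(\psi)/a_\ve\to\mathcal J_f(e^{\gamma\zeta}F_\psi)$.
\end{lemma}
\proof (a) Put $\Phi^\ve=u_\psi(y,\zeta-\ell)$. By Lemma~\ref{expand}(a),
\begin{equation}\label{shift}
\|a_\ve^{-1}\Phi^\ve-e^{\gamma\zeta}F_\psi\|_{\gamma+2\delta}\to0,
\end{equation}
and this norm is $O(e^{-2\delta\ell})$ if $n=0$. Since $M\Phi^\ve=0$, formula (\ref{green}) gives
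\begin{equation}\label{Qeq}
Q^\ve(\psi)=\langle f,\chi\Phi^\ve\rangle+\langle p^\ve,(L^\ve\chi-\chi M)\Phi^\ve\rangle.
\end{equation}
The operator here has size $e^{-\zeta}$. By (\ref{pair}) and (\ref{star}) with $\sigma=\gamma-\delta$,
\[
Q^\ve(1)\leq C_fa_\ve(1+e^{(\gamma-\delta)\ell}Q^\ve(1)).
\]
Since $a_\ve e^{(\gamma-\delta)\ell}\to0$, we obtain $Q^\ve(1)=O(a_\ve)$. The second assertion now follows from (\ref{star}).

(b) Use (\ref{green}) with $\Phi=v_{\mathcal A}$. As $0\leq v_{\mathcal A}\leq1$,
\[
Q^\ve(1)\geq\langle f,v_{\mathcal A}\rangle+\langle p^\ve,(L^\ve-\mathcal A)v_{\mathcal A}\rangle.
\]
Write $L^\ve-\mathcal A=\mathcal E_1+\mathcal E_2$, where $\mathcal E_1$ is a combination of $\partial_\zeta$ and $\partial^2_\zeta$ of size $\varkappa$. The operator $\mathcal E_2$ has size $\ve$ if $\mathcal A=L$, and size $r_0e^{-\zeta}$ if $\mathcal A=K$.

Apply (\ref{pair}) with $\sigma=-\delta$ and Lemma~\ref{expand}(b). Since $\mathcal E_1v_\infty=0$, the contribution of $\mathcal E_1$ is $O(e^{-\delta\ell})$. The contribution of $\mathcal E_2$ is $O(\ve e^{\delta\ell})$ for $L$. It is $O(r_0)$ for $K$, since $v_K$ does not depend on $r_0$.

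(c) By (a) and elliptic regularity, every sequence $\ve\downarrow0$ has a subsequence along which $p^\ve$ converges, in both senses, to some $p$. It satisfies $L^*p=-f$ and $p|_{\zeta=0}=0$. The function $p^\ve$ dominates the occupation density of the process stopped at $\zeta=0$ and $\zeta=R$. Letting $\ve\downarrow0$ and then $R\to\infty$, we get $p\geq p^0$.

By (b), the flux of $p$ through $\{\zeta=0\}$ is at most $\|f\|_{L^1}-\langle f,v_L\rangle$, which is the flux of $p^0$. So the non-negative solution $p-p^0$ of the homogeneous equation has zero flux. For this solution, the function $j$ from the proof of Lemma~\ref{apriori} vanishes identically, and Gronwall's inequality gives $p=p^0$.

(d) The coefficients of $e^\zeta(L^\ve\chi-\chi M)$ are bounded and converge locally, with all derivatives, to those of $e^\zeta(L\chi-\chi K)$. Divide (\ref{Qeq}) by $a_\ve$ and use (\ref{shift}) and (c). \qed
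\medskip

To show that the limits are non-zero, we move the initial density towards the boundary. Fix a smooth probability density $f_0$ supported in $(0,1)$, and put $f_R(y,\zeta)=f_0(\zeta-R)$, $R\geq1$. Then $|f_R|_\sigma\leq C(1+e^{\sigma R})$.

\begin{lemma}\label{cases}
(a) If $\max_k\lambda_k\geq0$, then $\gamma=0$, and $\nu_k$ is a probability measure whenever $\lambda_k\geq0$.

(b) Let $\max_k\lambda_k>0$. Then $Q^\ve(\psi)\to\sum_{\lambda_k>0}(\int\psi\,d\nu_k)\mathcal J_f(1_{U_k})$. If $r_0$ is small, then $v_L\not\equiv0$.

(c) Let $\max_k\lambda_k=0$. Then $\ell Q^\ve(\psi)\to\sum_{\lambda_k=0}(\int\psi\,d\nu_k)\mathcal J_f(\Xi_k)$. Each $\mathcal J_f(\Xi_k)$ in this sum is positive for some $f$.

(d) Let $\max_k\lambda_k<0$. Then $\mathcal J_f(e^{\gamma\zeta}F_1)>0$ for some $f$.
\end{lemma}
\proof Put $\theta_k=Q^\ve(1_{U_k})\geq0$. By (F2), $\sum_k\theta_k=Q^\ve(1)$. Apply (\ref{green}) to
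\[
\Phi=\chi\Xi_k-(1-\chi(\ell-\zeta))((\zeta-\ell)1_{U_k}+\phi_k),
\]
which equals $\ell1_{U_k}$ at $\zeta=\ell$. By Lemma~\ref{zero},
\[
L^\ve\Phi=\lambda_k\chi1_{U_k}+(L^\ve\chi-\chi M)\Xi_k+\mathcal E_11_{U_k}+\mathcal E_2\phi_k,
\]
where $\mathcal E_1$ and $\mathcal E_2$ have size $\varkappa$. Here we used that $M-K$ involves only derivatives in $\zeta$. By (\ref{pair}) and (\ref{star}) with $\sigma=\delta$, the last two terms contribute at most $C(e^{-\delta\ell}|f|_\delta+Q^\ve(1))$. With Lemma~\ref{limit}(c), this gives
\begin{equation}\label{theta}
\ell\theta_k=\lambda_k\langle p^\ve,\chi1_{U_k}\rangle+\mathcal J_f(\Xi_k)+O(Q^\ve(1))+o(1),
\end{equation}
where the constant in the $O$-term does not depend on $f$. Lemma~\ref{limit}(a,c) with $\sigma=-\delta$ also gives
\begin{equation}\label{deep}
\mathcal J_{f_R}(\Xi_k)=R\,{\rm vol}(U_k)+O(1)\qquad\text{as }R\to\infty.
\end{equation}

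(a) Take $f=f_R$ with $R$ large, and note that $Q^\ve(1)\leq{\rm vol}(S)$. By (\ref{theta}) and (\ref{deep}), $\liminf\ell\theta_k>0$ for each $k$ with $\lambda_k\geq0$. Since $\theta_k\leq Q^\ve(1)=O(a_\ve)$, we must have $\gamma=0$.

Thus $n=0$ and $MF_\psi=0$. For any $f$, apply (\ref{green}) to $\chi(\Phi^\ve-F_\psi)$ and use (\ref{Fzero}) and (\ref{shift}):
\begin{equation}\label{split}
Q^\ve(\psi)=\sum_{k:\lambda_k\geq0}\theta_k\int\psi\,d\nu_k+O(e^{-2\delta\ell}).
\end{equation}
For $\psi=1$, this says that $\sum_k(1-\nu_k(S))\theta_k=O(e^{-2\delta\ell})$. All the terms are non-negative. Taking $f=f_R$ again, we conclude that $\nu_k(S)=1$ if $\lambda_k\geq0$.

(b) By (\ref{green}) with $\Phi=\chi1_{U_k}$, we have $\theta_k\to\mathcal J_f(1_{U_k})$. If $\lambda_k=0$, then $\theta_k=O(1/\ell)$ by (\ref{theta}). The formula for the limit follows from (\ref{split}).

Let $\lambda_k>0$. For almost every $y\in U_k$, the $\zeta$-component of the process generated by $K$ tends to $+\infty$ almost surely, by (F2) and the law of large numbers for martingales. So $\langle f,v_K\rangle>0$ for some $f$. By Lemma~\ref{limit}(b), $\liminf Q^\ve(1)>0$ if $r_0$ is small. On the other hand, $Q^\ve(1)$ is at most the probability, weighted by $f$, of reaching $\zeta=R$ before $\zeta=0$. This tends to $\langle f,v_L\rangle$ as $\ve\downarrow0$ and then $R\to\infty$. Hence $v_L\not\equiv0$.

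(c) By (\ref{theta}) and (\ref{split}), $Q^\ve(1)=O(1/\ell)$. Then (\ref{theta}) gives $\ell\theta_k\to\mathcal J_f(\Xi_k)$ when $\lambda_k=0$. It remains to use (\ref{split}) and (\ref{deep}).

(d) Here $\gamma>0$. By Lemma~\ref{limit}(a,c) with $\sigma=\gamma-\delta>0$, we have $\mathcal J_{f_R}(e^{\gamma\zeta}F_1)=ce^{\gamma R}+O(e^{(\gamma-\delta)R})$. The constant $c$ is positive, since $F_1$ is a non-zero non-negative measure. \qed
\medskip

The proof of Lemma~\ref{layer} is now complete. Next, we identify $\gamma$.

\begin{lemma}\label{gam}
If $\max_k\lambda_k<0$, then $\gamma=\min_\mu\gamma(\mu)$. The basic sets that carry a minimizing measure are those with $\mathcal P_j(V_\gamma)\geq0$.
\end{lemma}
\proof First, we show that $P(s)$ is injective on $H^2$ for $0<s<\gamma$. Suppose that $P(s)F=0$ and $F\neq0$. Choose a smooth $f_*\geq0$ on $S$ with $\langle f_*,F\rangle\neq0$. Choose regular $\sigma,\sigma'$ such that
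\[
\max(0,s-1)<\sigma<s<\sigma'<\min(\gamma,s+1).
\]
Apply (\ref{green}) with $f=f_*f_R$ and $\Phi=\chi(\zeta)\chi(\ell-\zeta)e^{s\zeta}F$. The left-hand side vanishes. Also, $L^\ve\Phi=(\mathcal E_1+\mathcal E_2)(e^{s\zeta}F)$, with operators of sizes $e^{-\zeta}$ and $\varkappa$. By (\ref{pair}), for some $c>0$,
\[
ce^{sR}\leq C\|p^\ve\|^*_\sigma+Ce^{(s-\sigma')\ell}\|p^\ve\|^*_{\sigma'}.
\]
Letting $\ve\downarrow0$, we get $ce^{sR}\leq Ce^{\sigma R}$ from Lemma~\ref{limit}(a). This is false for large $R$.

Put $\mathcal P(s)=\max_j\mathcal P_j(V_s)$. This continuous function is negative for small $s>0$, by (F2). It has no zeros in $(0,\gamma)$, by Lemma~\ref{press}(b). Since $P(\gamma)F_1=0$, Lemma~\ref{press}(a) gives $\mathcal P(\gamma)\geq0$. Therefore $\mathcal P(\gamma)=0$.

Finally, $\mathcal P(s)$ is the maximum over $\mu$ of the left-hand side of (\ref{root}) minus its right-hand side. For $s>0$, this difference has the sign of $s-\gamma(\mu)$. Both assertions follow. \qed

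\section{Proof of the main result}\label{main}

Let $w^\ve_\psi$ solve $L^\ve w=0$ in the collar, with $w=\psi$ at $\zeta=\ell$ and $w=0$ at $\zeta=0$. Then $Q^\ve(\psi)=\langle f,w^\ve_\psi\rangle$. Put $b_\ve=1$, $1/\ell$, and $a_\ve$ in cases (i), (ii), and (iii), respectively.

By Lemmas~\ref{limit} and \ref{cases}, $w^\ve_\psi/b_\ve$ converges in the sense of distributions. Since $|w^\ve_\psi|\leq w^\ve_1\sup|\psi|$, the Harnack inequality, the maximum principle, and the Schauder estimates show that the convergence is smooth on compact subsets of $S\times[0,\infty)$. The limit $w_\psi$ satisfies $Lw_\psi=0$ and vanishes at $\zeta=0$.

The functions $u^\ve$ are uniformly bounded. So each sequence $\ve\downarrow0$ has a subsequence along which they converge, locally uniformly in $D$, to a bounded solution $u$ of $Lu=0$. Let $\psi_k$ be a smooth non-negative function that equals one on $\Omega_k$ and zero on the other attractors.

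\medskip
\noindent{\it Case (i).} Take $r_0$ as in Lemma~\ref{cases}(b), and let $\tau_0$ be the hitting time of $\{\zeta=0\}$. In the collar,
\[
u^\ve(x)=w^\ve_\psi(x)+\mathrm{E}(u^\ve(X^{x,\ve}_{\tau_0});\,\tau_0<\tau^{x,\ve}).
\]
Integrate this against $f$. The exit density on $\{\zeta=0\}$ is given by the flux of $p^\ve$, so it converges by Lemma~\ref{limit}(c). Hence
\begin{equation}\label{renew}
u(x)=w_\psi(x)+\mathrm{E}(u(X^x_{\tau_0});\,\tau_0<\infty)
\end{equation}
in the collar.

At most one bounded solution of $Lu=0$ in $D$ satisfies (\ref{renew}). Indeed, the absolute value of the difference of two such solutions attains its maximum on the compact set $\{z\geq r_0\}$. By the strong maximum principle, the difference is a constant $c$. Then $cv_L\equiv0$, and so $c=0$.

Thus $u^\ve$ converges, and the limit is a linear function of $w_\psi$ that is determined by $L$. Let $q_k$ be the limit for the boundary function $\psi_k$. Lemma~\ref{cases}(b) gives the required formula and shows that $q_k$ does not depend on $\tilde L$. Taking $\psi=1$ gives $\sum_{\lambda_k>0}q_k=1$.

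\medskip
\noindent{\it The limit in cases (ii) and (iii).} Now $Q^\ve(1)\to0$, so $v_L\equiv0$ by Lemma~\ref{limit}(b). Therefore $X^x_t$ is recurrent in $D$. We use two classical properties of a recurrent non-degenerate diffusion (\cite{Has}, \cite{Pin}). Non-negative solutions of $Lu=0$ are constant, and the equation $L^*\mathfrak m=0$ has a unique positive solution up to a factor. In particular, every limit point $u$ is constant.

Fix $x_0$ with $z(x_0)>r_0$. Let $\mathcal G^\ve$ be the expected occupation measure of $X^{x_0,\ve}_t$ before the exit from $D$. Let $Z_\ve$ be its mass on a fixed compact ball in $D$, and normalize $\mathfrak m$ to have mass one on this ball. By recurrence, $Z_\ve\to\infty$. By the Harnack inequality and the uniqueness of $\mathfrak m$, we have $\mathcal G^\ve/Z_\ve\to\mathfrak m$ on compact subsets of $D$. The densities converge locally uniformly away from $x_0$.

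Apply Dynkin's formula in $D$ to $\chi w^\ve_\psi$, extended by zero. Since $L^\ve(\chi w^\ve_\psi)$ is supported in $\{1/3\leq\zeta\leq2/3\}$,
\begin{equation}\label{ratio}
\frac{u^\ve(x_0)}{b_\ve Z_\ve}=\int L^\ve\Big(\frac{\chi w^\ve_\psi}{b_\ve}\Big)\frac{d\mathcal G^\ve}{Z_\ve}\ \longrightarrow\ \int L(\chi w_\psi)\,d\mathfrak m=\int_{\{\zeta=0\}}a_{00}\,\mathfrak m\,\partial_\zeta w_\psi\,dy.
\end{equation}
The last equality is Green's formula for $(1-\chi)w_\psi$, with $\mathfrak m$ identified with its density with respect to $dy\,d\zeta$. Denote the limit in (\ref{ratio}) by $j_\psi$. By Hopf's lemma, $j_\psi>0$ if $w_\psi\geq0$ and $w_\psi\not\equiv0$. So $j_1>0$, by Lemma~\ref{cases}(c,d).

For $\psi=1$, we have $u^\ve\equiv1$, and therefore $b_\ve Z_\ve\to1/j_1$. Consequently, $u^\ve\to j_\psi/j_1$ locally uniformly in $D$.

In case (ii), Lemma~\ref{cases}(c) gives the required formula with $q_k=j_{\psi_k}/j_1>0$. These numbers are determined by $L$.

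In case (iii), we have $\langle f,w_\psi\rangle=\mathcal J_f(e^{\gamma\zeta}F_\psi)$. So $j_\psi=J(F_\psi)$ for a linear functional $J$ determined by $L$, and the positive functional $j_\psi/j_1$ defines the probability measure $\nu$. Suppose that $\psi$ vanishes on $O^+=\bigcup_{t\geq0}\varphi_tO$, where $O$ is an open neighborhood as in the theorem. Then $u_\psi(y,\cdot)=0$ for $y\in O^+$, so $F_\psi$ vanishes on $O^+$. By Lemmas~\ref{press}(a) and \ref{gam}, $F_\psi=0$. This proves the assertion about the support of $\nu$.

\medskip
\noindent{\it The exit time in case (iii).} Take $f=f_R$ with $R=1$. For $3\leq\zeta\leq\ell$, both $p^\ve$ and the density of $\mathcal G^\ve$ solve the homogeneous adjoint equation, and both vanish at $\zeta=\ell$. At $\zeta=3$, we have $\mathcal G^\ve\leq CZ_\ve p^\ve$, since $p^\ve\to p^0>0$. The maximum principle holds for $(L^\ve)^*$, because it has the same principal Dirichlet eigenvalue as $L^\ve$. So this inequality holds for all $\zeta\geq3$. By Lemma~\ref{limit}(a),
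\[
\mathcal G^\ve(\zeta\geq R')\leq CZ_\ve e^{-(\gamma-\delta)R'},\qquad R'\geq3.
\]
Hence $\mathfrak m(D)<\infty$, the measures $\mathcal G^\ve/Z_\ve$ are tight in $D$, and
\[
T_\ve:=\mathrm{E}\tau^{x_0,\ve}=\mathcal G^\ve(D)\sim\mathfrak m(D)Z_\ve\sim\frac{\mathfrak m(D)}{j_1a_\ve}.
\]
The non-negative function $\mathrm{E}\tau^{x,\ve}/T_\ve$ equals one at $x_0$, and $L^\ve$ maps it to $-1/T_\ve\to0$. By the Harnack inequality, it is locally bounded. Its limit points are non-negative solutions of $Lu=0$, so they equal one. Together with Lemma~\ref{gam}, this proves (\ref{time}).

Finally, for $\lambda>0$, put
\[
\hat u^\ve(x)=\mathrm{E}\big(e^{-\lambda\tau^{x,\ve}/T_\ve}\psi(X^{x,\ve}_{\tau^{x,\ve}})\big).
\]
This function is bounded and satisfies $L^\ve\hat u^\ve=\lambda\hat u^\ve/T_\ve$. So each of its limit points is a constant $c$. Dynkin's formula gives
\[
\hat u^\ve(x_0)=u^\ve(x_0)-\frac{\lambda}{T_\ve}\int\hat u^\ve\,d\mathcal G^\ve.
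\]
By tightness, $c=\int\psi\,d\nu-\lambda c$. Thus $\hat u^\ve\to(1+\lambda)^{-1}\int\psi\,d\nu$, which is the joint convergence claimed in the theorem. \qed

\section{Remarks and examples}\label{rem}

Since $h(\pi_k)=\Lambda^+(\pi_k)$, in the repelling case we have
\[
\gamma\leq\min_k\big(\bar\beta(\pi_k)/\bar\alpha(\pi_k)-1\big).
\]
The right-hand side is the value suggested by averaging along typical trajectories of the flow. The inequality can be strict. Let $D$ be the unit disc, with the angle $y$ on $S$, and take
\[
B=\sin y\,\partial_y,\qquad\alpha\equiv1,\qquad\beta(0)=0,\qquad\beta(\pi)=3.
\]
All the trajectories on $S$ but one converge to the sink $y=\pi$, for which (\ref{root}) gives the exponent $2$. At the source $y=0$, equation (\ref{root}) becomes $s^2+s=1$. Hence $\gamma=(\sqrt5-1)/2$: the exit time is governed by the unstable equilibrium.

For a general Morse--Smale flow, $\gamma$ is the minimum of the roots of finitely many quadratic equations, one for each equilibrium and periodic orbit. For a transitive Anosov flow, it is the positive root of the single equation $\mathcal P_1(\alpha s^2+(\alpha-\beta)s)=0$.

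Theorem~\ref{mt} also applies to the parabolic equation $\partial_tu^\ve=L^\ve u^\ve$ with zero initial data and boundary data $\psi$. Its solution is $\mathrm{E}(\psi(X^{x,\ve}_{\tau^{x,\ve}});\,\tau^{x,\ve}\leq t)$. In case (iii), for $t>0$ and $x\in D$, we therefore have
\[
\lim_{\ve\downarrow0}u^\ve(tC\ve^{-\gamma}|\ln\ve|^{-n},x)=(1-e^{-t})\int\psi\,d\nu.
\]

The integer $n$ is characterized by Lemma~\ref{layer}, but we have not expressed it in terms of the basic sets. The proof uses hyperbolicity in an essential way. It does not cover flows that violate (b), or a noise on $S$ that is degenerate but non-zero.

\end{document}
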